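\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Blow-up of Viscous Stagnation Point-form Flows]{Blow-up of Stagnation Point-form Solutions to the Navier--Stokes and Generalized Viscous Proudman--Johnson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-time blow-up is proved for stagnation point-form solutions of the unforced three-dimensional Navier--Stokes equations, both with a periodic cross-section and in a circular pipe with a no-slip wall. The results cover the initial data of Ohkitani and Gibbon at small viscosity, and an open set of data for which the singularity has a Gaussian profile. We also show that the periodic, viscous, generalized Proudman--Johnson equation has singular solutions exactly when $|\lambda|>1$.
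\end{abstract}

\maketitle

\section{Introduction}

This article concerns the formation of singularities in the problem
\begin{equation}\label{main}
\begin{cases}
w_t+u\cdot\nabla w-\lambda w^2-\nu\Delta w=I(t),\qquad \dv u=w,\\
u(x,0)=u_0(x),\qquad x\in D,\\
I(t)=-(\lambda+1)\av{w^2}-\nu\av{\Delta w},
\end{cases}
\end{equation}
where $\nu\ge0$ is the viscosity and $\av{\cdot}$ is the mean over a domain $D$ of dimension $d$. We consider three cases.
\begin{itemize}
\item[(C)] \emph{Circle.} $D=\T=\R/\mathbb Z$, $\av u=0$ and $\lambda\in\R$.
\item[(T)] \emph{Torus.} $D=\T^2$ and $\lambda=1$.
\item[(P)] \emph{Pipe.} $D$ is the unit disc, $\lambda=1$, $u$ is axisymmetric (swirl is allowed), and $u=0$, $w=0$ on $\partial D$. If $\nu=0$, only the normal component of $u$ must vanish there.
\end{itemize}
Case (C) is the generalized Proudman--Johnson equation of Okamoto and Zhu (\cite{OZ}), whose parameter is $2\lambda-1$. In cases (T) and (P) we add
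\begin{equation}\label{horizontal}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u,
\end{equation}
with $p$ a function on $D$. Then (\ref{main})--(\ref{horizontal}) say precisely that the velocity and pressure
\begin{equation}\label{ansatz}
\boldsymbol u(x,z,t)=\big(u(x,t),\,-z\,w(x,t)\big),\qquad p(x,t)+\tfrac12I(t)z^2
\end{equation}
solve the unforced incompressible Navier--Stokes equations in $D\times\R$. These are the stagnation point-form flows of Gibbon, Fokas and Doering (\cite{GFD}).

For $\nu=0$ the problem can be integrated along characteristics, and blow-up is well understood. Whether such singularities survive viscosity is a question going back to Childress et al.\ (\cite{CISY}). The earlier results closest to ours are these.
\begin{itemize}
\item In case (C) with $\nu=0$, smooth data with nondegenerate extrema blow up if $\lambda\notin[0,1]$ and are global otherwise (Sarria and Saxton, \cite{SS}).
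\item In case (C) with $\nu>0$, all solutions are global if $\lambda\in[-1,1]$ (Chen and Okamoto, \cite{CO2}). For $\lambda=1$, which describes planar flow, this remains true between no-slip walls (\cite{CO1}). Guo and Jiu (\cite{GJ}) constructed singular solutions for $\lambda>1$ sufficiently close to $1$.
\item In case (T), computations by Ohkitani and Gibbon (\cite{OG}) indicated a singularity for $\nu=0$ which appeared to persist for $\nu>0$. Constantin (\cite{Co}) proved the inviscid blow-up. Mulungye, Lucas and Bustamante (\cite{MLB}) found numerically that its spectrum eventually becomes Gaussian.
\item The inviscid case (P) is solved in \cite{XB}. Viscous axisymmetric flows of the form (\ref{ansatz}) were studied numerically by Ohkitani (\cite{Oh}).
\end{itemize}
We know of no earlier proof of viscous blow-up in case (T) or (P). Our purpose is to give one, and to settle case (C) for every $\lambda$. The results are stated in \S\ref{summary}. The problem is reformulated in \S\ref{reform}, and the proofs occupy \S\ref{proofs} and two appendices. Explicit data are given in \S\ref{examples}.

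\section{Summary of Results}\label{summary}

All data are smooth. We write $w_0=\dv u_0$ and $M_0=\max w_0$, and denote by $T_\nu$ the maximal time of existence. Call $u_0$ \emph{admissible} if $M_0$ is attained at exactly one point, the Hessian of $w_0$ is nondegenerate there, and
\begin{itemize}
\item in case (P), that point is the origin;
\item in case (T), that point is the origin and $u_0(x^\perp)=u_0(x)^\perp$, where $\perp$ is the rotation through $\pi/2$.
\end{itemize}
No smallness, and no closeness to a given profile, is required. For $\lambda>0$ the inviscid lifespan is (\cite{SS}, \cite{Co}; see \S\ref{reform})
\begin{equation}\label{tstar}
t_*=\int_0^{1/(\lambda M_0)}\big\langle(1-\lambda\eta w_0)^{-1/\lambda}\big\rangle^{2\lambda}\,d\eta .
\end{equation}

\begin{theorem}\label{thm1}
Consider case (T), case (P), or case (C) with $\lambda>1$. For every admissible $u_0$ there are $\nu_0,C>0$ such that, if $0<\nu<\nu_0$, then $T_\nu<+\infty$ and
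\[
\frac{1}{C(T_\nu-t)}\le\|w(t)\|_\infty\le\frac{C}{T_\nu-t},\qquad 0\le t<T_\nu .
\]
Moreover, $T_\nu\to t_*$ as $\nu\downarrow0$.
\end{theorem}

If $u$ is a solution with viscosity $\nu$, then $Ku(x,Kt)$ is one with viscosity $K\nu$. Hence, for any fixed $\nu>0$, all sufficiently large multiples of an admissible datum blow up. The next result requires no symmetry and describes the singularity.

\begin{theorem}\label{thm2}
Consider case (T) and let $\nu_0>0$ be arbitrary. There is a nonempty open set $\mathcal U\subset H^5(\T^2;\R^2)$ such that $T=T_\nu$ is finite for all smooth $u_0\in\mathcal U$ and all $\nu\in[0,\nu_0]$. Furthermore, there is a curve $x_0(t)$ such that, as $t\uparrow T$,
\begin{enumerate}
\item $(T-t)\,w(x_0(t)+x,t)-\exp\big(-\pi|\log(T-t)|\,|x|^2\big)\to0$ uniformly for $x\in[-\frac12,\frac12]^2$;
\item $(T-t)\,|\log(T-t)|\;w(x_0(t)+\cdot\,,t)\rightharpoonup\boldsymbol\delta-1$ as measures on $\T^2$, where $\boldsymbol\delta$ is the unit mass at the origin.
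\end{enumerate}
\end{theorem}

By part (2), the blow-up is two-sided and the velocity (\ref{ansatz}) becomes unbounded in every open set, as in the inviscid ``everywhere blow-up'' of \cite{SS}. For negative $\lambda$ we have the following.

\begin{theorem}\label{thm3}
Consider case (C) with $\lambda<-1$. Suppose $w_0$ is even, nondecreasing on $[0,\frac12]$, and
\begin{equation}\label{negcond}
(|\lambda|-1)\av{w_0^2}>|\lambda|M_0^2 .
\end{equation}
Then $T_\nu<+\infty$ for all sufficiently small $\nu>0$.
\end{theorem}

Such data exist for every $\lambda<-1$ (\S\ref{examples}). Theorems \ref{thm1} and \ref{thm3}, the scaling above, and the global existence theorem of \cite{CO2} give the classification shown in Table \ref{tab}.

\begin{corollary}
Fix $\nu>0$. All smooth periodic solutions of the generalized viscous Proudman--Johnson equation are global if and only if $-1\le\lambda\le1$.
\end{corollary}

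\begin{table}[ht]
\caption{Regularity in case (C)}\label{tab}
\begin{tabular}{|c|c|c|}\hline
$\lambda$&$\nu=0$ (\cite{SS})&$\nu>0$\\\hline
$(-\infty,-1)$&blow-up&blow-up (Theorem \ref{thm3})\\\hline
$[-1,0)$&blow-up&global (\cite{CO2})\\\hline
$[0,1]$&global&global (\cite{CO2})\\\hline
$(1,+\infty)$&blow-up&blow-up (Theorem \ref{thm1})\\\hline
\end{tabular}
\end{table}

\begin{remark}
The flows (\ref{ansatz}) have infinite energy, and the stability in Theorem \ref{thm2} is within this class. We make no claim about finite-energy solutions, for which blow-up under a smooth force was recently announced by OpenAI (see \cite{LR}). On the other hand, no force acts here, and $I(t)$ is determined by the initial velocity. This distinguishes our solutions from those driven by a prescribed singular strain at infinity, as in \cite{Mo}. We do not know whether the symmetry can be removed from Theorem \ref{thm1} in case (T).
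\end{remark}

\section{The Reformulated Problem}\label{reform}

In case (T), the vorticity $\omega=\curl u$ satisfies
\[
\omega_t+u\cdot\nabla\omega=-w\omega+\nu\Delta\omega .
\]
In case (P), the swirl does not act on the radial function $w$ and solves a linear equation once $w$ is known. We discard it, so that $u=x\int_0^1w(\tau x)\tau\,d\tau$. In cases (C) and (P) we set $\omega=0$.

We use the standard local theory. A solution continues as long as $\|w\|_\infty$ is bounded. In cases (C) and (T) it is smooth, and as $\nu\downarrow0$ it converges to the inviscid solution in every $H^k$, uniformly on compact subintervals of $[0,T_0)$. In case (P) with $\nu>0$, (\ref{main}) is a semilinear parabolic equation whose linear part is the self-adjoint operator given by the Dirichlet form on the mean-zero radial functions in $H^1_0(D)$. The solution lies in $C([0,T_\nu);H^2)$, is classical for $t>0$, and has all $x$-derivatives continuous in $D\times[0,T_\nu)$.

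\subsection{Removing the nonlocal term}
Let $\dot q=\lambda q^2+I(t)$, $q(0)=q_0$, and set $v=w-q$. Since $\av w=0$,
\begin{equation}\label{veq}
v_t+u\cdot\nabla v-\nu\Delta v=\lambda v(v+2q),\qquad q=-\av v .
\end{equation}
In case (P) with $\nu>0$, the boundary condition becomes $v=\av v$.

Except in \S\ref{negative}, we take $\lambda>0$ and $q_0<\min w_0$. As long as $q<0$, the strong maximum principle gives $v>0$, which in turn prevents $q=-\av v$ from reaching $0$. Also $\dot q\ge I$. Thus $q$ exists on all of $[0,T_\nu)$, and there
\[
v>0,\qquad \|w\|_\infty\le\max v .
\]

For $\nu=0$, (\ref{veq}) yields the formulae of \cite{Co} and \cite{SS}. Let $X$ be the flow of $u$, define $\eta$ by $\dot\eta=\lambda\exp(2\lambda\int_0^tq)$, $\eta(0)=0$, and put $\mathcal J=1-\eta v_0$. Integrating along $X$, and using that $\det\nabla X$ has mean one,
\begin{equation}\label{inviscid}
v\circ X=\frac{\dot\eta\,v_0}{\lambda\mathcal J},\qquad
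\det\nabla X=\frac{\mathcal J^{-1/\lambda}}{\av{\mathcal J^{-1/\lambda}}},\qquad
\dot\eta=\lambda\av{\mathcal J^{-1/\lambda}}^{-2\lambda}.
\end{equation}
The solution is regular until $\mathcal J_0=\min\mathcal J$ vanishes, and the substitution $\lambda\eta'=\eta/(1+\eta q_0)$ shows that this happens at the time (\ref{tstar}).

Under the hypotheses of Theorem \ref{thm1}, $\av{\mathcal J^{-1/\lambda}}^{2\lambda}$ is $O(\mathcal J_0^{\lambda-2})$ if $d=1$ and $\lambda<2$, and is otherwise bounded by a power of $|\log\mathcal J_0|$. So $t_*<+\infty$. The ratio between the extreme values of $\det\nabla X$ diverges, so $\max v$ is unbounded as $t\uparrow t_*$. Until then the maximum of $v$ stays unique and nondegenerate. If $d=2$, then also
\begin{equation}\label{muzero}
\frac{\av v}{\max v}\le\frac{\mathcal J_0\av{\mathcal J^{-2}}}{\av{\mathcal J^{-1}}}\le\frac C{|\log\mathcal J_0|}\to0\qquad\text{as }t\uparrow t_* .
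\end{equation}

\subsection{Rescaling}
Given an amplitude $A(t)>0$, a length $\ell(t)>0$ and a centre $x_0(t)$, set
\[
y=\frac{x-x_0}\ell,\quad s=\int_0^tA,\quad W=\frac vA,\quad\Omega=\frac\omega A,\quad
\mu=\av W,\quad\epsilon=\frac\nu{A\ell^2}.
\]
Define $a,b\in\R$ and $c\in\R^d$ by
\begin{equation}\label{mod}
\frac{A_s}A=\lambda(1-2\mu)+a,\qquad
\frac{\ell_s}\ell=\frac{1-\mu}d-\frac\lambda2+b,\qquad
\dot x_0=u(x_0,t)+A\ell c .
\end{equation}
With $V=(u-\dot x_0)/(A\ell)-(\ell_s/\ell)y$ and $\LL=\partial_s+V\cdot\nabla-\epsilon\Delta$, we obtain
\begin{gather}
\LL W=\lambda W(W-1)-aW,\qquad \LL\Omega=-(W+1-3\mu+a)\Omega,\label{Weq}\\
\dv V=W-1+d\big(\tfrac\lambda2-b\big),\qquad\curl V=\Omega,\qquad V(0)=-c,\label{Veq}\\
\epsilon_s=-\Big(\tfrac2d\big(1-(1+\lambda d)\mu\big)+a+2b\Big)\epsilon .\label{epseq}
\end{gather}
The mean $\mu$ has disappeared from the equations for $W$ and $V$. It enters them only through $\epsilon$ and $\Omega$.

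Put $g=1-W$. In cases (C) and (P),
\begin{equation}\label{V1}
V=-c+y\Big(\frac\lambda2-b-\int_0^1g(\tau y)\tau^{d-1}d\tau\Big).
\end{equation}
In case (T) we regard all functions as defined on $\R^2=\mathbb C$ and use the symmetrized kernel of Elgindi and Jeong (\cite{EJ}). If a field $U$ has bounded divergence and curl, grows at most linearly, and satisfies $U(iy)=iU(y)$, then
\begin{equation}\label{V2}
\overline{U(y)}=\frac1{2\pi}\int_{\R^2}\frac{y^3}{y^4-y'^4}\,(\dv U-i\curl U)(y')\,dy' .
\end{equation}
Indeed, the kernel is the Cauchy kernel averaged over the four rotations, and the integral is $O(|y|)$. The difference of the two sides is therefore entire with at most linear growth. By symmetry it has the form $y^3f(y^4)$, so it vanishes.

\section{Global Estimates and Blow-up}\label{proofs}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in \S\ref{persist}, \S\ref{stable} and \S\ref{negative}. Treating viscosity as a decaying parameter in rescaled variables, and using an outgoing flow to damp high derivatives, are familiar ideas (see \cite{CGIM}, \cite{HW}, \cite{GJ}). In \S\ref{persist} we do not linearize about a profile. Two barriers keep the flow outgoing and control $\mu$.

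\subsection{Persistence of the inviscid singularity}\label{persist}

Let $x_0(t)$ be the nondegenerate critical point of $v$ issuing from the maximum of $v_0$. If $d=2$, symmetry gives $x_0=0$ and makes the Hessian there a multiple of the identity. Choose $A$ and $\ell$ so that $W=1-|y|^2+O(|y|^3)$. Evaluating the equation for $W$, its gradient and its Laplacian at $y=0$ gives
\begin{equation}\label{abc}
a=-2d\epsilon,\qquad 2c=\epsilon\nabla\Delta W(0),\qquad
4db=2da+c\cdot\nabla\Delta W(0)+\epsilon\Delta^2W(0).
\end{equation}
Since $\lambda d>1$, we can fix $\theta$ with
\[
\max\Big\{0,1-\frac{\lambda d}2\Big\}<\theta<\frac1{1+\lambda d}<\frac12 ,
\]
and we take $\theta=1/12$ if $d=2$. Set $\gamma=\frac2d(1-(1+\lambda d)\theta)>0$. For $r>0$ and $|y|\le r$, let
\[
F=(W-1,\Omega),\qquad\rho=1-\frac{|y|^2}{r^2},\qquad
Z=\sum_{j=0}^4\kappa_0^j\,(r\rho)^{2j}|\nabla^jF|^2 .
\]

\begin{lemma}\label{local}
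There are $\kappa_0,\delta_0>0$, depending only on $\lambda$, with the following property. Suppose that $0\le\mu\le1$ and
\[
|F|+r^{-1}|V-\tfrac\lambda2y|+|a|+|b|\le\delta_0\qquad\text{for }|y|\le r,\ 0\le s\le s_1 .
\]
If $\max Z<1$ at $s=0$, then $\max Z<1$ for $0\le s\le s_1$.
\end{lemma}
\begin{proof}See appendix A.\end{proof}

\begin{proposition}\label{trap}
There is $\delta>0$, depending only on $\lambda$, with the following property. Let $u_0$ be admissible and $q_0<\min w_0$. There are $\nu_0,r_1,C>0$ such that, for $0<\nu<\nu_0$, the rescaled solution can be continued in $s$ for as long as
\begin{equation}\label{H}
\|\Omega(s)\|_\infty\le\delta e^{-s/2},
\end{equation}
and satisfies there, for $0\le s'\le s$,
\begin{gather}
W\le1,\qquad \tfrac12|y|^2\le1-W\le\tfrac32|y|^2\quad\text{for }|y|\le2r_1,\label{taylor}\\
\int_{s'}^s\mu\le\theta(s-s')+C,\qquad\epsilon\le C\nu e^{-\gamma s},\label{muint}\\
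C^{-1}e^{\lambda(1-2\theta)(s-s')}\le A(s)/A(s')\le Ce^{\lambda(s-s')}.\label{Agrowth}
\end{gather}
The constants are uniform over admissible data in a $C^6\times\R$ neighbourhood of $(u_0,q_0)$.
\end{proposition}

Condition (\ref{H}) is void in cases (C) and (P).

\begin{proof}
The numbers $\delta$ and $\beta\in(0,\frac12]$ will depend only on $\lambda$. After them we choose small positive constants $R_0,r,r_1,\kappa,\iota,\epsilon_*,\nu_0$, in this order. All choices are locally uniform in the data. Define
\[
R(s)=R_0(1+e^{-s/2}),\qquad\zeta=\frac{|y|}R,\qquad\bar g(\zeta)=\zeta^2e^{8(\zeta-1)},\qquad\Phi=\frac1W-1 .
\]
Let $\sigma=S(x-x_0)/\ell$, where in cases (C), (T) and (P) respectively
\[
S(x)=|\sin\pi x|,\qquad(\sin^2\pi x_1+\sin^2\pi x_2)^{1/2},\qquad|x|(1+\iota-|x|^2).
\]
Let $\mathcal O$ be the set of points of $\overline D$ at distance at least $r_1\ell$ from $x_0$. We claim that the following strict inequalities persist:
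\begin{itemize}
\item[(i)] $Z<1$ for $|y|\le r$;
\item[(ii)] $g<\bar g(\zeta)$ for $r_1\le|y|\le R$;
\item[(iii)] $\Phi>\kappa\sigma^\beta$ on $\mathcal O$;
\item[(iv)] $\epsilon<\epsilon_*e^{-\gamma s}$.
\end{itemize}
At $s=0$ we have $g\le C|y|^2$, so (ii) holds if $R_0$ is small. We also require $e^{-8}>6R_0^2$ and, if $d=2$, $8R_0\ell(0)\le1$. Next, (i) holds initially if $\delta$ and $r$ are small. Since the maximum is unique, (iii) holds initially for all $\iota\le1$ if $\kappa$ is small. Finally, (iv) holds initially if $\nu_0$ is small.

Suppose that one of (i)--(iv) first becomes an equality at $s_1>0$. The estimates below refer to $[0,s_1]$.

\smallskip\noindent\textbf{\emph{First consequences.}}
By (i), $W$ is bounded in $C^4(\{|y|\le r/2\})$ in terms of $r$. Taylor's formula gives the second part of (\ref{taylor}) for some $r_1\le r/4$, which fixes $r_1$. Together with (iii), this gives $W\le1$, so $0<\mu\le1$. By (\ref{abc}),
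\[
|a|+|b|+|c|\le C\epsilon\le C\epsilon_*e^{-\gamma s}.
\]
The length $\ell$ is bounded above. If $d=1$, then $W$ has period $1/\ell$, and (\ref{taylor}) forces $2r_1\ell<1$. If $d=2$, then $\ell_s/\ell=-\mu/2+b$, so $\ell\le2\ell(0)$ and $R\ell\le\frac12$.

For $0<|y|\le r_1$ we have $g\le\frac32|y|^2<\bar g$. Hence
\begin{equation}\label{gbound}
g\le\bar g(\zeta)\ \text{ for }\zeta\le1,\qquad 0\le g\le\min\{1,\zeta^2\}\ \text{ everywhere}.
\end{equation}

\smallskip\noindent\textbf{\emph{Inequality (i).}}
By (\ref{gbound}), $0\le g\le|y|/R_0$. We use (\ref{V1}), or (\ref{V2}) with $U=V-(\frac12-b)y$, to get
\[
|V-\tfrac\lambda2y|\le C_0\big(|y|^2/R_0+\delta|y|\big)+|b||y|+|c|
\]
with $C_0$ absolute. So Lemma \ref{local} applies once $\delta$, $r/R_0$ and $\epsilon_*$ are small, and (i) is strict at $s_1$.

\smallskip\noindent\textbf{\emph{Inequality (ii).}}
We first show that the flow is outgoing:
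\begin{equation}\label{out}
\frac{V\cdot y}{|y|^2}\ge\frac\lambda2\Big(1-\frac\zeta2\Big)^2-C_0\|\Omega\|_\infty-C\epsilon,\qquad r_1\le|y|\le R .
\end{equation}
Since $\int_0^1\bar g(\tau\zeta)\,d\tau\le\zeta^2/8$, this follows from (\ref{V1}) in cases (C) and (P).

In case (T), (\ref{V2}) gives
\[
V\cdot y\ge\big(\tfrac12-b-C_0\|\Omega\|_\infty\big)|y|^2-\frac1{2\pi}\int k_+\,g\,dy',\qquad
k=\operatorname{Re}\frac{y^4}{y^4-y'^4}.
\]
Consider the circle $|y'|=\tau|y|$. If $\tau<1$, then $k$ is positive there, with mean $1$. If $\tau>1$, write $(y/y')^4=\tau^{-4}e^{i\vartheta}$. Then $k=\partial_\vartheta\arg(1-\tau^{-4}e^{i\vartheta})$, and this argument oscillates once between $\pm\arcsin\tau^{-4}$ in each period. So $k_+$ has mean $\pi^{-1}\arcsin\tau^{-4}\le\tau^{-4}/2$. By (\ref{gbound}) and $\log(1/\zeta)\le1/\zeta-1$,
\[
\frac1{2\pi|y|^2}\int k_+g\,dy'
\le\frac{\zeta^2}8+\frac12\int_1^\infty\min\{1,\zeta^2\tau^2\}\frac{d\tau}{\tau^3}
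\le\frac\zeta2-\frac{\zeta^2}8 .
\]
This proves (\ref{out}).

Take $C_0\delta\le\frac14$, so that $-R_s/R\ge\frac14e^{-s/2}\ge C_0\|\Omega\|_\infty$. For $r_1\le|y|\le R$ and small $\epsilon_*$,
\begin{align*}
\frac{\LL\bar g}{\bar g}
&\ge(2+8\zeta)\Big(\frac{V\cdot y}{|y|^2}-\frac{R_s}R\Big)-C\epsilon\\
&\ge\lambda(1+4\zeta)\Big(1-\frac\zeta2\Big)^2-C\epsilon
\ge\lambda\Big(1+\frac\zeta4\Big)-C\epsilon>\lambda .
\end{align*}
Here we used $(1+4\zeta)(1-\frac\zeta2)^2-1-\frac\zeta4=\zeta(1-\zeta)(\frac{11}4-\zeta)$. On the other hand, $a<0$, so
\[
\LL g=\lambda g(1-g)+aW\le\lambda g .
\]
At an interior point of first contact we would have $g=\bar g$ and $\LL g\ge\LL\bar g$, which is impossible. Contact at $|y|=r_1$ was excluded above, and at $|y|=R$ we have $g<1=\bar g$. So (ii) is strict at $s_1$.

\smallskip\noindent\textbf{\emph{Inequality (iii).}}
On $\mathcal O$,
\[
(\partial_s+V\cdot\nabla)\log\sigma=\frac{(u-\dot x_0)\cdot\nabla S}{AS}-\frac{\ell_s}\ell\le C_1+C\epsilon,
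\]
where $C_1$ depends only on $\lambda$. Indeed, $|u(x)-u(x_0)|\le C_0A|x-x_0|$, which in case (T) follows from (\ref{V2}) with $U=u$. In case (P), $\av w=0$ gives in addition $2|x||u|\le A(1-|x|^2)$. Fix $\beta=\min\{\frac12,\lambda/(2C_1)\}$.

On $\mathcal O$ we have $\sigma\ge\iota r_1$, and the first two $y$-derivatives of $\sigma$ are bounded. Also
\[
\LL\Phi=\lambda\Phi+a(1+\Phi)-\frac{2\epsilon|\nabla\Phi|^2}{1+\Phi}.
\]
At an interior point of first contact, $\Phi$ and $\kappa\sigma^\beta$ have the same value and gradient, and so
\[
\lambda-C\epsilon\le\frac{\LL\Phi}\Phi\le\frac{\LL\sigma^\beta}{\sigma^\beta}\le\frac\lambda2+C\epsilon .
\]
This is impossible for small $\epsilon_*$. Contact at $|y|=r_1$ is excluded by (\ref{taylor}) if $\kappa(\pi r_1)^\beta<r_1^2/2$.

Since $W\le\kappa^{-1}\ell^\beta S^{-\beta}$ on $\mathcal O$, and the rest of $D$ has measure $O(\ell^d)$,
\begin{equation}\label{muell}
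\mu\le C_2\ell^\beta ,
\end{equation}
with $C_2$ independent of $\iota$. It remains to exclude contact at the wall in case (P). Applying (iii) on the annulus $\frac12\le|x|\le\frac34$ gives $1-\mu\ge c_2>0$, with $c_2$ also independent of $\iota$. At the wall $W=\mu$, so for small $\iota$
\[
\Phi=\frac{1-\mu}\mu\ge\frac{c_2}{C_2\ell^\beta}>\kappa\Big(\frac\iota\ell\Big)^\beta=\kappa\sigma^\beta .
\]
Thus (iii) is strict at $s_1$.

\smallskip\noindent\textbf{\emph{Inequality (iv).}}
If $\mu<\theta$ on $[s',s]$, the first part of (\ref{muint}) is trivial. Otherwise let $s''$ be the last point of $[s',s]$ with $\mu\ge\theta$. By (\ref{muell}), $\ell(s'')$ is bounded below, while $\ell(s')$ is bounded above. Integrating (\ref{mod}),
\[
\int_{s'}^{s''}\mu=\Big(1-\frac{\lambda d}2\Big)(s''-s')+d\int_{s'}^{s''}b+d\log\frac{\ell(s')}{\ell(s'')}\le\theta(s''-s')+C .
\]
This gives the first part of (\ref{muint}). The second part follows from (\ref{epseq}), and (\ref{Agrowth}) follows from (\ref{mod}). In particular, (iv) is strict at $s_1$ if $\nu_0$ is small.

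Hence $s_1$ does not exist. On bounded $s$-intervals, $A^{\pm1}$, $\ell^{\pm1}$ and $\|w\|_\infty$ are bounded, so the solution and its normalization can be continued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first verify (\ref{H}) in case (T). By (\ref{Weq}) and the maximum principle,
\begin{equation}\label{Omax}
\|\Omega(s)\|_\infty\le\|\Omega(s')\|_\infty\exp\int_{s'}^s(3\mu-1-a).
\end{equation}
For the inviscid solution, $a=0$ and $\mu\to0$ by (\ref{muzero}). Also $s\to\infty$ as $t\uparrow t_*$, since $A$ is unbounded and $A_s\le A$. So there is $t_1<t_*$ such that, measuring $s$ from $t_1$, the inviscid solution satisfies $\|\Omega(s)\|_\infty\le\frac\delta2e^{-s/2}$ for all $s\ge0$.

The viscous solutions at time $t_1$ converge smoothly to an admissible datum, so Proposition \ref{trap} applies from $t_1$ with constants independent of $\nu$. While (\ref{H}) holds, (\ref{Omax}) and (\ref{muint}) give $\|\Omega(s)\|_\infty\le Ce^{-3s/4}$. This makes (\ref{H}) strict for $s\ge s_2$, with $s_2$ independent of $\nu$. On $[0,s_2]$, (\ref{H}) is strict for small $\nu$ by convergence to the inviscid solution. Hence (\ref{H}) never fails.

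In all three cases the rescaled solution now exists for all $s\ge0$. By (\ref{taylor}), $r_1^2A/4\le\|w\|_\infty\le A$. By (\ref{Agrowth}), $A\to+\infty$ and $T_\nu-t=\int_s^\infty A^{-1}$ satisfies
\begin{equation}\label{rate}
C^{-1}\le(T_\nu-t)A(t)\le C .
\end{equation}
In case (T), this extends to $[0,t_1]$ by the inviscid limit.

It remains to show that $T_\nu\to t_*$. We use subscripts $\nu$ for viscous quantities and none for inviscid ones. By (\ref{rate}) we may assume that $T_\nu\to T\in(0,\infty)$. It suffices to prove that $A_\nu(t)\to A(t)$ for $t<\min\{T,t_*\}$. For then $A(t)$ is comparable to $1/(T-t)$ on that interval, which forces $T=t_*$. In cases (C) and (T) this convergence is known.

In case (P), work on a compact subinterval of $[0,\min\{T,t_*\})$. There $e=v_\nu-v$ is bounded by (\ref{rate}), and
\[
e_t+u_\nu\cdot\nabla e-\nu\Delta e=\nu\Delta v-(u_\nu-u)\cdot\nabla v+(v_\nu+v+2q_\nu)e-2\av ev .
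\]
The right side has $L^2$ norm at most $C(\|e\|_2+\nu)$. Let $\chi=(1-|x|^2)/(1-|x|^2+\nu^{1/4})$. Since $|u_\nu|\le C(1-|x|^2)$, we have $|u_\nu\cdot\nabla\chi|\le C\chi$. Moreover,
\[
\nu\int_D\chi e\Delta e\le\frac\nu2\int_De^2\Delta\chi+\frac\nu2\int_{\partial D}e^2|\nabla\chi|\le C\nu^{1/2}.
\]
As $\int(1-\chi)e^2\to0$, we get $\frac d{dt}\int\chi e^2\le C\int\chi e^2+o(1)$. Thus $v_\nu\to v$ in $L^2$, and $\liminf A_\nu\ge A$. On our interval $s$ is bounded, so $\ell_\nu$ is bounded below. Then (\ref{taylor}) gives $v_\nu\ge A_\nu(1-C|x|^2)$ on a fixed disc about the origin. Hence also $\limsup A_\nu\le A$.
\end{proof}

\subsection{Stable blow-up without symmetry}\label{stable}

Here $d=2$ and $\lambda=1$. For $\epsilon=a=b=0$, $c=0$, equations (\ref{Weq})--(\ref{Veq}) have the steady solution
\[
G=e^{-|y|^2},\qquad V_G=\frac{1-G}{2|y|^2}\,y,\qquad\Omega=0
\]
on $\R^2$. To a perturbation $h$ we associate the numbers
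\begin{equation}\label{feedback}
a=2h(0),\qquad b=h(0)+\tfrac14\Delta h(0),\qquad c=\nabla h(0).
\end{equation}
In the spirit of Martel and Merle (\cite{MM}), we deduce stability by compactness from a Liouville theorem.

\begin{lemma}\label{liouville}
Let $h$ be bounded in $H^4(\R^2)$ and continuous in $H^{7/2}_{loc}$ for $s\in(-\infty,0]$. Suppose that
\begin{equation}\label{lin}
h_s+V_G\cdot\nabla h=(2G-1)h+(2y\cdot V'-a)G,\qquad V'=\nabla\phi-by-c,
\end{equation}
where $\Delta\phi=h$, $\nabla^2\phi\in L^2$, $\nabla\phi(0)=0$ and (\ref{feedback}) holds. Then $h=0$.
\end{lemma}
\begin{proof}See appendix B.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Norms are taken over the period cell $Q=\ell^{-1}[-\frac12,\frac12]^2$. Set
\[
G_\ell=\sum_{j\in\mathbb Z^2}G(y-j/\ell),\qquad h=W-G_\ell,\qquad
N^2=\|(h,\Omega)\|_2^2+\|\nabla^4(h,\Omega)\|_2^2 .
\]
We now \emph{define} $A,\ell,x_0$ by the ordinary differential equations (\ref{mod}), (\ref{feedback}). For a small $\delta>0$, unrelated to that of \S\ref{persist}, take
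\[
\ell(0)=\delta,\qquad A(0)=\nu_0\delta^{-4},\qquad x_0(0)=0,\qquad q_0=-\pi\delta^2A(0).
\]
Then $\epsilon(0)\le\delta^2$. Let $\mathcal U$ be the set of $u_0$ with $\min w_0>q_0$ and $N(0)<\delta^2$. It is open in $H^5$. Since $\av{G_\ell}=\pi\ell^2$, it contains a datum with $h=\Omega=0$. We claim that, if $\delta$ is small enough,
\begin{equation}\label{claim}
N(s)<m(s):=\ell(s)^{5/2}+\delta e^{-\delta s}\qquad\text{for all }s\ge0 .
\end{equation}
While this holds the solution can be continued. The constants in the next three steps are absolute.

\smallskip\noindent\textbf{\emph{The parameters.}}
Suppose $N\le m$ on an interval $[0,s_1]$. As long as $\ell$ is small, positivity of $W$ and smallness of $h$ give $\ell^2/C\le\mu\le\pi\ell^2+\ell N$. Hence
\begin{equation}\label{ellineq}
\ell_s/\ell=-\mu/2+b\le-\ell^2/C+C\delta e^{-\delta s}.
\end{equation}
It follows that $\ell\le C\delta$ throughout, and then $m+\mu\le C\delta$ and $|m_s|\le C\delta m$. From (\ref{epseq}), and from the $L^2$ estimate for $\Omega$ in (\ref{Weq}) with $\dv V=W-2b$ and $W>0$,
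\begin{equation}\label{small}
\epsilon+\|\Omega\|_2\le2\delta^2e^{-s/2}\le2\delta m .
\end{equation}

\smallskip\noindent\textbf{\emph{The energy estimate.}}
Let $V_\ell=\nabla\Delta^{-1}(G_\ell-\pi\ell^2)+\pi\ell^2y/2$ and $V'=V-V_\ell$. On $\frac32Q$, the function $G_\ell-G$ and its derivatives in $y$ and $s$ are exponentially small in $\ell^{-2}$. Each of the other Gaussians in $G_\ell$ has mass $\pi$. So (\ref{V2}), applied to $V_\ell-V_G$, gives
\[
|\nabla^j(V_\ell-V_G)|\le C\ell^4(1+|y|)^{\max\{3-j,0\}}\qquad\text{on }Q,\quad j\le5 .
\]
Next, $V'+(b-\av h/2)y$ is periodic, has divergence $h-\av h$ and curl $\Omega$, and equals $-c$ at the origin. Its gradient is therefore $O(N)$ in $H^4$. Also $|\av h|\le\ell N$. In particular $|\nabla V'|\le CN$ and $|V'|\le CN(1+|y|)$. Substituting into (\ref{Weq}), we find on $Q$
\begin{equation}\label{heq}
\LL h=(2G-1)h+(2y\cdot V'-a)G+\mathcal E,
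\end{equation}
with $\|\mathcal E\|_{H^4}\le C(N^2+\ell^4+\epsilon)\le C\delta m$.

For periodic $f$ we have $\frac d{ds}\int_Qf=\int_Q(f_s+V\cdot\nabla f+f\dv V)$. Apply this to $f=\frac12|\nabla^4h|^2$. The viscous term has a good sign. The least eigenvalue of $\nabla V_G$ is $G-(1-G)/(2|y|^2)$. So, up to $O(\delta)$, the coefficient of $|\nabla^4h|^2$ is at most
\[
2G-1+\frac G2-4\Big(G-\frac{1-G}{2|y|^2}\Big)=\frac{2(1-G)}{|y|^2}-1-\frac32G\le-\frac G2 ,
\]
where we used $(1-e^{-\tau})/\tau\le(1+e^{-\tau})/2$. This coefficient tends to $-1$ at infinity, so it is bounded above by a negative constant. For $h^2$ the coefficient is $\frac52G-1$. Both coefficients are smaller for $\Omega$.

The other terms containing derivatives of $G$ or $V_G$ have coefficients $O((1+|y|)^{-1})$ and one factor with at most three derivatives of $(h,\Omega)$. The terms containing derivatives of $V-V_G$, and the nonlinear terms in the equation for $\Omega$, contribute at most $C\delta N^2$. Thus, for some $c_0>0$,
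\begin{equation}\label{LY}
\frac d{ds}\frac Nm\le-c_0\frac Nm+C\frac{\mathcal R}m+C\delta,
\end{equation}
where
\[
\mathcal R=\sum_{j\le3}\Big\|\frac{\nabla^j(h,\Omega)}{1+|y|}\Big\|_2+\|(2y\cdot V'-a)G\|_{H^4}\le CN .
\]

\smallskip\noindent\textbf{\emph{Proof of (\ref{claim}).}}
If the claim is false, there are solutions with $\delta=\delta_k\to0$ and first times $s_k$ at which $N=m$. Since $N/m\le\delta_k$ initially and $\mathcal R\le CN$, (\ref{LY}) forces $s_k\to\infty$.

Let $h_k(s)=h(s_k+s)/m(s_k)$, and normalize $\Omega_k$ and $V'_k$ in the same way. On bounded subsets of $(-\infty,0]$ we have $m(s_k+s)/m(s_k)\to1$. There $h_k$ is bounded in $H^4$ by an absolute constant for large $k$, and $\partial_sh_k$ is bounded in $H^2_{loc}$ by (\ref{heq}). A subsequence converges in $H^{7/2}_{loc}\subset C^2_{loc}$, locally uniformly in $s$, to a function $h_\infty$ which is bounded in $H^4(\R^2)$ for $s\le0$. By (\ref{small}) and interpolation, $\Omega_k\to0$ in $H^3$.

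Let $a,b,c$ be associated with $h_\infty$. For each $s$, $V_k'$ is bounded in $H^5_{loc}$. Any limit point $V'_\infty$ has curl $0$, divergence $h_\infty-2b$ and value $-c$ at the origin, and satisfies $\nabla(V'_\infty+by)\in L^2$. These properties determine it as the field in (\ref{lin}). So $h_\infty$ solves (\ref{lin}), and Lemma \ref{liouville} gives $h_\infty=0$ and $V'_\infty=0$.

The weights in $\mathcal R$ decay at infinity, so $(\mathcal R/m)(s_k+s)\to0$ for each $s\le0$. Integrating (\ref{LY}) and using dominated convergence,
\[
1=\frac Nm(s_k)\le C\delta_k+C\int_{-s_k}^0e^{c_0s}\,\frac{\mathcal R}m(s_k+s)\,ds\to0 .
\]
This contradiction proves (\ref{claim}).

\smallskip\noindent\textbf{\emph{Asymptotics.}}
Fix such a $\delta$. By (\ref{ellineq}), $\ell\to0$ as $s\to\infty$. Hence $N\to0$, $\mu\to0$ and $A_s/A\to1$. It follows that
\[
T<+\infty,\qquad(T-t)A\to1,\qquad s\sim|\log(T-t)| .
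\]
The mass $\mathcal M=\int_QW=\mu/\ell^2$ satisfies $\mathcal M_s=2\int_QW^2-(1+a+2b)\mathcal M$. So $\mathcal M\to2\int G^2=\pi$. Next,
\[
(\ell^{-2})_s=\mathcal M-2b\ell^{-2},\qquad|b|\ell^{-2}\le C\ell^{1/2}+C\delta e^{-\delta s}\ell^{-2}.
\]
Gronwall's inequality gives $\ell^{-2}\le C(1+s)$, and then $(\ell^{-2})_s\to\pi$. Thus $\ell^{-2}\sim\pi s$ and $\mu\sim1/s$.

Part (1) follows from $w=A(G_\ell+h-\mu)$. For part (2), write $w/(A\mu)=W/\mu-1$. The function $W/\mu$ is a probability density on $\T^2$. It concentrates at $x_0$, because $W\to G$ locally uniformly and $\mathcal M\to\int G$.
\end{proof}

\subsection{Blow-up for $\lambda\in(-\infty,-1)$}\label{negative}

In this range we compare cumulative masses, as J\"ager and Luckhaus (\cite{JL}) did for chemotaxis.

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $k=|\lambda|-1>0$. By (\ref{negcond}) we can choose $q_0>M_0$ with
\[
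\varsigma:=k\av{w_0^2}/q_0^2-|\lambda|>0 .
\]
Now (\ref{veq}) gives $v<0$ and $q>0$. Since $\dot q\le I$, $q$ is finite on $[0,T_\nu)$. The function $n=-v/q=1-w/q$ is positive and even, with mean one. It is nonincreasing on $[0,\frac12]$, because $w_x$ vanishes at the endpoints and solves
\[
(\partial_t+u\partial_x-\nu\partial_x^2)w_x=(2\lambda-1)ww_x .
\]
Let $E=\av{n^2}$ and $\mathcal G=\int_0^xn$. Then $u=q(x-\mathcal G)$ and
\begin{equation}\label{qeq}
\dot q=\big(k(E-1)-|\lambda|\big)q^2,\qquad n_t+(un)_x-\nu n_{xx}=kq\,n(n-E).
\end{equation}
On $[0,\frac12]$ the function $n(n-E)$ has integral zero and changes sign once, from positive to negative. Integrating in $x$ therefore gives
\[
\mathcal G_t\ge q(\mathcal G-x)\mathcal G_x+\nu\mathcal G_{xx},\qquad\mathcal G(0,t)=0,\quad\mathcal G(\tfrac12,t)=\tfrac12 .
\]

Let $\mathcal G_0$ be the initial value of $\mathcal G$. The function $\mathcal G_0-x$ is concave, is not identically zero, and vanishes at both endpoints, as does $\mathcal G_0''=n_0'$. Hence $|\mathcal G_0''|\le C_*(\mathcal G_0-x)\mathcal G_0'$ for some $C_*$. Suppose $C_*\nu<q_0$. As long as $q\ge C_*\nu$, the difference $e=\mathcal G-\mathcal G_0$ satisfies
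\[
e_t\ge q(\mathcal G-x)e_x+qn_0e+\nu e_{xx}
\]
with zero initial and boundary values. So $e\ge0$, and
\[
E(t)-E(0)=2\int_0^{1/2}(n+n_0)e_x\,dx=-2\int_0^{1/2}(n+n_0)_x\,e\,dx\ge0 .
\]
By (\ref{qeq}), $\dot q\ge\varsigma q^2$. Thus $q$ increases, the condition $q\ge C_*\nu$ persists, and $T_\nu\le1/(\varsigma q_0)$.
\end{proof}

\section{Examples}\label{examples}

\noindent\textbf{Example 1. The Ohkitani--Gibbon flow.}
The $2\pi$-periodic datum used in \cite{OG} and \cite{MLB} is $-w_0=\omega_0=\sin x_1\sin x_2$; we take $\av{u_0}=0$. After a translation, $w_0=-\omega_0=\cos x_1\cos x_2$. This datum is invariant under rotation through $\pi/2$ and periodic for the square lattice generated by $(\pi,\pm\pi)$. The maximum of $w_0$ is nondegenerate and is attained exactly on that lattice. A rotation and a dilation, which only change the unit of viscosity, make the datum admissible in case (T). So the Navier--Stokes solution blows up for all small $\nu>0$, and
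\[
T_\nu\to\frac4{\pi^2}\int_0^1K(\eta)^2\,d\eta\approx1.418,
\]
where $K(\eta)$ is the complete elliptic integral of the first kind with modulus $\eta$. This evaluation of (\ref{tstar}) is taken from \cite{MLB}.

\smallskip\noindent\textbf{Example 2. A polynomial datum in the pipe.}
The field
\[
\boldsymbol u_0(x,z)=\Big(\tfrac12(1-|x|^2)^2x,\ -z(1-|x|^2)(1-3|x|^2)\Big)
\]
is divergence free, vanishes on the wall $|x|=1$, and is admissible. Its no-slip Navier--Stokes evolution blows up for all small $\nu>0$.

\smallskip\noindent\textbf{Example 3. Case (C) with $\lambda>1$.}
The datum $w_0=\cos2\pi x$ is admissible, so Theorem \ref{thm1} applies to it for every $\lambda>1$. For $\lambda=3$, $T_\nu$ tends to the value $t_*\approx0.54$ computed in \cite{SS}.

\smallskip\noindent\textbf{Example 4. Case (C) with $\lambda<-1$.}
For $0<\varrho<1$, let
\[
w_0=1-\frac{1-\varrho^2}{1-2\varrho\cos2\pi x+\varrho^2}.
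\]
This function is even and increasing on $[0,\frac12]$, with $\av{w_0^2}/M_0^2=(1+\varrho)/(2(1-\varrho))$. For any $\lambda<-1$, condition (\ref{negcond}) holds when $\varrho$ is close to $1$.

\appendix
\section{Proof of Lemma \ref{local}}

Replacing $y$, $V$, $\epsilon$ by $y/r$, $V/r$, $\epsilon/r^2$, we may assume $r=1$. Write $V=\frac\lambda2y+\tilde V$. For a smooth tensor $f$, Young's inequality gives
\[
2\rho^{2j}f\cdot\Delta f-\Delta(\rho^{2j}|f|^2)\le-\rho^{2j}|\nabla f|^2+Cj^2\rho^{2j-2}|f|^2 .
\]
Take $f=\nabla^jF$ and sum with weights $\kappa_0^j$. If $\kappa_0$ is a small absolute constant, the last term at level $j$ is absorbed by the negative term at level $j-1$. So, whatever the size of $\epsilon$,
\begin{equation}\label{LZ}
\LL Z\le\sum_{j=0}^4\kappa_0^j\Big(2\rho^{2j}\nabla^jF\cdot\LL\nabla^jF+|\nabla^jF|^2\,V\cdot\nabla\rho^{2j}\Big).
\end{equation}

Consider a first time at which $\max Z=1$, and let $o(1)$ denote quantities that tend to zero with $\delta_0$. At this time $\rho^j|\nabla^jF|\le C$ for $j\le4$, and $|F|\le\delta_0$. About any point $y$ take the ball of radius $\rho(y)/4$, on which $\rho$ is comparable to $\rho(y)$. By interpolation, the scale-invariant $C^{3,1/2}$ norm of $F$ on this ball is $o(1)$. Also $\dv\tilde V=W-1-db$, $\curl\tilde V=\Omega$ and $|\tilde V|\le\delta_0$. With interior Schauder estimates we obtain
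\[
\rho^j|\nabla^jF|=o(1)\quad(j\le3),\qquad\rho^j|\nabla^j\tilde V|=o(1)\quad(j\le4).
\]
Differentiating (\ref{Weq}) then gives, for $j\le4$,
\[
\rho^j\LL\nabla^jF=\Big(\operatorname{diag}(\lambda,\,3\mu-2)-\frac{j\lambda}2\Big)\rho^j\nabla^jF+\frac{o(1)}\rho .
\]
Here $3\mu-2\le1\le\lambda$. Moreover $V\cdot\nabla\rho=-\lambda|y|^2+o(1)$.

The maximum of $Z$ is attained in the interior, since $Z=|F|^2$ on the boundary. At that point the term $j=4$ of $Z$ equals $1-o(1)$, and (\ref{LZ}) yields
\[
\LL Z\le-2\lambda-\frac{8\lambda|y|^2}\rho+\frac{o(1)}\rho\le\frac{-2\lambda+o(1)}\rho<0
\]
for small $\delta_0$. But $\LL Z\ge0$ at a first maximum. \qed

\section{Proof of Lemma \ref{liouville}}

\noindent\textbf{\emph{Smoothness.}}
Let $H=h/G^2$ and $\mathcal K=(2y\cdot V'-a)/G$. In the smooth coordinates $\tilde y=y\,\big((e^{|y|^2}-1)/|y|^2\big)^{1/2}$, equation (\ref{lin}) reads
\[
H_s+\tfrac12\tilde y\cdot\nabla H=H+\mathcal K .
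\]
On a disc $B$ centred at the origin, the map $f\mapsto f(e^{-\tau/2}\,\cdot)$ has $L^2(B)$ norm at most $e^{\tau/2}$. Since $H$ is bounded in $H^4(B)$, we may differentiate four times and integrate from $s=-\infty$:
\[
\nabla^4H(\tilde y,s)=\int_0^\infty e^{-\tau}(\nabla^4\mathcal K)(e^{-\tau/2}\tilde y,s-\tau)\,d\tau .
\]
If $h$ is bounded in $H^j_{loc}$ with $j\ge4$, then $\mathcal K$ is bounded in $H^{j+1}_{loc}$ by elliptic regularity. By the formula, so is $h$. Hence all $y$-derivatives of $h$ are locally bounded, uniformly for $s\le0$.

\smallskip\noindent\textbf{\emph{Angular modes.}}
Set $\xi=|y|^2$, so that $G=e^{-\xi}$, and let $f=h/G$. Then
\begin{equation}\label{feq}
f_s+V_G\cdot\nabla f-Gf=2y\cdot\nabla\phi-2b\xi-2c\cdot y-a .
\end{equation}
For $n\ge0$, write the $n$th angular Fourier coefficients of $f$ and $\phi$ as $|y|^nP(\xi,s)$ and $|y|^n\psi(\xi,s)$. Primes now denote $\partial_\xi$. The function $P$ is smooth for $\xi\ge0$, with local bounds uniform in $s$. The equation $\Delta\phi=h$ becomes
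\begin{equation}\label{psi}
4\xi\psi''+4(n+1)\psi'=GP,\qquad\psi'=\frac1{4\xi^{n+1}}\int_0^\xi\tau^ne^{-\tau}P\,d\tau .
\end{equation}
For $n\ge1$, (\ref{feq}) gives
\begin{equation}\label{Peq}
P_s+(1-G)P'+\Big(\frac{n(1-G)}{2\xi}-G\Big)P=2n\psi+4\xi\psi',
\end{equation}
with an added term independent of $\xi$ if $n=1$. Differentiating and using (\ref{psi}), we find that $Y=P'$ solves
\begin{equation}\label{Yeq}
Y_s+(1-G)Y'+\frac{n(1-G)}{2\xi}\,Y=\frac n{2\xi^2}\int_0^\xi\tau e^{-\tau}\Big(P(\xi)-\Big(\frac\tau\xi\Big)^{n-1}P(\tau)\Big)d\tau .
\end{equation}
Define
\[
P_*=\sup_{s\le0}|P(0,s)|,\qquad Y_*(\xi)=\sup_{s\le0}|Y(\xi,s)|,\qquad
\Pi(\xi)=\mathbf 1_{n\ge2}\,P_*+\int_0^\xi Y_* .
\]
The last bracket in (\ref{Yeq}) equals $(1-(\tau/\xi)^{n-1})P(\tau)+\int_\tau^\xi Y$, so its modulus is at most $\Pi(\xi)$. The right side of (\ref{Yeq}) is therefore bounded by the damping coefficient $n(1-G)/(2\xi)$ times $\chi(\xi)\Pi(\xi)$, where
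\[
\chi(\xi)=\frac{\int_0^\xi\tau e^{-\tau}d\tau}{\xi\int_0^\xi e^{-\tau}d\tau}<\frac12\qquad(\xi>0).
\]
The backward characteristic from $\xi$ stays in $(0,\xi]$, where $Y$ is bounded and the damping is bounded below. Integrating along it from $s=-\infty$ bounds $|Y(\xi,s)|$ by $\Pi(\xi)$ times a weighted average of $\chi$, with weights independent of $s$. Thus
\begin{equation}\label{Ybound}
Y_*(\xi)\le\tfrac12\Pi(\xi),\qquad\text{strictly if }\xi>0\text{ and }\Pi(\xi)>0 .
\end{equation}
Gronwall's inequality gives $\Pi(\xi)\le\Pi(0)e^{\xi/2}$. For $n=1$ this means $Y=0$.

Let $n\ge2$. Since $\nabla^2\phi\in H^4$, we have $\phi=o(|y|^2)$ at infinity, so $\psi(\infty)=0$. Then (\ref{psi}) gives
\[
-4n\psi(0)=\int_0^\infty GP\,d\xi=P(0)+\int_0^\infty GY\,d\xi .
\]
At $\xi=0$, equation (\ref{Peq}) becomes
\[
P_s(0,s)+\frac{n-1}2P(0,s)=-\frac12\int_0^\infty GY\,d\xi .
\]
If $P_*>0$, integration from $s=-\infty$ and (\ref{Ybound}) give
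\[
P_*\le\frac1{n-1}\int_0^\infty GY_*\,d\xi<\frac{P_*}2\int_0^\infty e^{-\xi/2}d\xi=P_* ,
\]
which is absurd. So $P_*=0$, and hence $P=0$.

For $n=0$, (\ref{feq}) reads
\[
P_s+(1-G)P'-GP=\int_0^\xi e^{-\tau}P\,d\tau-2b\xi-a .
\]
Two differentiations give $P''_s+(1-G)P'''+GP''=0$. Integrating along backward characteristics, we find $P''=0$.

\smallskip\noindent\textbf{\emph{Conclusion.}}
We have shown that
\[
h=\big(\alpha_0(s)+\alpha_1(s)\cdot y+\alpha_2(s)|y|^2\big)G .
\]
By (\ref{feedback}), $a=2\alpha_0$, $c=\alpha_1$ and $b=\alpha_2$. Expanding (\ref{feq}) at $y=0$, with $\nabla\phi(0)=0$, gives
\[
\partial_s\alpha_0=-\alpha_0,\qquad\partial_s\alpha_1=-\tfrac32\alpha_1,\qquad\partial_s\alpha_2=-2\alpha_2 .
\]
The only solution bounded on $(-\infty,0]$ is zero. \qed

\end{document}
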